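\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}

\title{A virtually stable field that defines the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a field virtually stable if it has a finite extension whose first-order theory is stable. We construct a field in which $\Z$ is existentially definable, and all of whose proper finite extensions are isomorphic to finite extensions of a field recently introduced by Conant, Freitag, Terry, Tran, Walsberg and Ye. They proved that their field is stable, using the announced proof of the geometric Lang conjecture. It follows that a virtually stable field need not be NIP.
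\end{abstract}

\maketitle

\section{Introduction}
Cherlin and Shelah \cite{CS} showed that infinite superstable fields are algebraically closed, and for more than forty years it was conjectured that infinite stable fields are separably closed. This is true for ample fields \cite{JTWY} and in positive characteristic \cite{CFTY}. In characteristic zero, a counterexample has just been found by Conant, Freitag, Terry, Tran, Walsberg and Ye \cite{CFTTWY}.

\begin{definition}
A field is \textup{\textsf{stable}} if no formula in the language of rings has the order property in it. It is \textup{\textsf{NIP}} if no formula has the independence property in it.
\end{definition}

Stable fields are NIP, and so are $\mathbb R$ and $\Q_p$. A field in which $\Z$ is definable is not NIP. Both properties pass to finite extensions, since these are interpretable.

\begin{definition}
A field is \textup{\textsf{virtually stable}} if it has a stable finite extension.
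\end{definition}

By the Artin--Schreier theorem, the stable fields conjecture would have forced an infinite virtually stable field to be separably closed or real closed, and hence NIP. The counterexample leaves open whether this last conclusion survives, and more generally whether NIP descends along finite extensions. We know of no printed source for this question. It is the model-theoretic counterpart of a question of Bary-Soroker and Fehm \cite{BF} on ample fields, which Srinivasan \cite{Sri} answered in the negative.

We show that descent fails even if \emph{every} proper finite extension is stable: such a field can define any prescribed set of algebraic numbers, for instance $\Z$ (Theorem~\ref{main}). Stability enters only through the following result. The construction of the field $\KK$ is recalled in Section~\ref{notation}.

\begin{theorem}[{\cite[Theorem~2.7]{CFTTWY}}]\label{stable}
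The field $\KK$ is stable.
\end{theorem}

The proof of Theorem~\ref{stable} uses the geometric Lang conjecture, a proof of which has been announced by OpenAI; see \cite[Theorem~3.4]{CFTTWY}. Our assertions of stability depend on that announcement. The construction of our field and the identification of its finite extensions do not.

We use a tower of function fields, as in \cite{GJ}. From \cite{Sri} we take the technique of adjoining generic points of Weil restrictions, one finitely generated stage at a time, and of controlling them by a factorization lemma for maps out of a product. Johnson and Ye \cite{JY} obtained non-ample fields all of whose proper finite extensions are PAC. In both papers the varieties that receive no new points are curves of genus at least $2$. Such curves receive no new points in the construction of $\KK$ either, so a set defined by means of them would remain visible in finite extensions. We use twists of a K3 surface instead.

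\section{Notation}\label{notation}
Let $k=\overline{\Q}$. From now on all fields contain $k$, all embeddings fix $k$, and ``finitely generated'' means finitely generated over $k$. A $K$-\textsf{variety} is a geometrically integral separated $K$-scheme of finite type. For a $K$-variety $X$ and a field $K'\supset K$, write $K'(X)$ for the function field of $X_{K'}$. The genus, the Kodaira dimension $\kappa$, the irregularity $q$ and the regular differential forms of $X$ are those of a smooth projective model of $X_{\overline K}$.

Following \cite[Definitions~2.6 and~4.1]{CFTTWY}, a $K$-variety $X$ is \textsf{admissible} if $X_{\overline K}$ has no dominant rational map to a variety of general type of positive dimension. We write $K\le K'$ if every subextension of $K'/K$ that is finitely generated over $K$ is the function field of an admissible $K$-variety. In that case $K'/K$ is regular, and $K\le K''$ for every intermediate field $K''$. Moreover $K\le K(X)$ if and only if $X$ is admissible. We use two facts from \cite[Corollary~4.6]{CFTTWY}, neither of which depends on the Lang conjecture.
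\begin{enumerate}
\item[(A1)] The relation $\le$ is transitive. If $K\le K_i$ for all members of a directed family, then $K\le\bigcup K_i$.
\item[(A2)] If $K'$ and $K''$ are linearly disjoint over $K$, then $K\le K'$ if and only if $K''\le K'K''$.
\end{enumerate}
So admissibility of a variety is unaffected by extension of the base field, and products of admissible varieties are admissible. If $L/K$ is finite and $X$ is an affine admissible $L$-variety, then the Weil restriction $\Res_{L/K}X$ is admissible, because over $\overline K$ it is the product of the conjugates of $X$. Rational varieties and K3 surfaces are admissible. A \textsf{tower} is a chain $F_0\le F_1\le\cdots$ of finitely generated fields.

The field $\KK$ is the union of the fields $K_r$ defined as follows \cite[Section~2.2]{CFTTWY}. Put $K_0=k$. To obtain $K_{r+1}$, adjoin to $K_r$ a countably infinite set of generic points of each admissible $K_r$-variety (taken up to isomorphism), all of these points being independent over $K_r$.

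Let $\Gamma\subset\mathrm{SL}_3(k)$ be Klein's simple group of order $168$. It preserves the form $x^3y+y^3z+z^3x$, so it acts on the K3 surface
\[
Y\colon\quad w^4=x^3y+y^3z+z^3x
\]
in $\PP^3_k$; this is one of Mukai's examples \cite{Muk}. Fix a nowhere vanishing regular $2$-form $\omega$ on $Y$. A \textsf{$\Gamma$-extension} is a Galois extension of fields $M/K$ with an identification $\Gal(M/K)=\Gamma$. It determines the twist $Y^M=(Y\times_k\Spec M)/\Gamma$, a K3 surface over $K$. If $K'$ is linearly disjoint from $M$ over $K$, then $Y^M(K')$ is the set of $\Gamma$-equivariant $k$-morphisms $\Spec MK'\to Y$.

\section{Proof}

\begin{definition}
A finitely generated subfield $A$ of a field $\Omega$ is \textup{\textsf{closed}} if $A\le\Omega$. A countable field $\Omega$ is \textup{\textsf{rich}} if
\begin{enumerate}[(i)]
\item every finite subset of $\Omega$ lies in a closed subfield, and
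\item for every closed subfield $A$ and every admissible $A$-variety $X$, there is an $A$-embedding $A(X)\to\Omega$ with closed image.
\end{enumerate}
\end{definition}

\begin{lemma}\label{rich}
Let $F$ be the union of a tower $(F_n)$, and let $L=F(\alpha)$ be a finite extension. For all $n$ such that $F_n$ contains the coefficients of the minimal polynomial of $\alpha$ over $F$, put $L_n=F_n(\alpha)$. Suppose that for every such $n$ and every affine admissible $L_n$-variety $X$, there is an $m\ge n$ with $F_{m+1}\cong F_m(\Res_{L_n/F_n}X)$ over $F_m$. Then $L$ is rich.
\end{lemma}
\begin{proof}
We have $F_n\le F$ by (A1), so $L_n\le L$ by (A2). This gives (i).

Let $A\subset L$ be closed and let $X$ be an admissible $A$-variety, which we may take to be affine. Choose $n$ with $A\subset L_n$, put $W=\Res_{L_n/F_n}X_{L_n}$, and choose $m$ as in the hypothesis. The algebra $L_n\otimes_{F_n}L_n$ has $L_n$ as a direct factor. Hence $W_{L_n}\cong X_{L_n}\times X'$, where $X'$ is geometrically a product of conjugates of $X$ and is therefore admissible. Since $A\le L_m$, (A2) gives
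\[
A(X)\le L_m(X)\le L_m(X\times X')\cong L_{m+1}\le L .
\]
Now (ii) follows from (A1).
\end{proof}

\begin{lemma}\label{unique}
Every rich field is isomorphic to a finite extension of $\KK$.
\end{lemma}
\begin{proof}
We first show that all finite extensions of $\KK$, including $\KK$, are rich. Each variety used to construct $K_{r+1}$ is defined over the field generated by finitely many points adjoined at earlier stages. So all the adjoined points can be listed as $a_0,a_1,\ldots$ in such a way that the variety $X_n$ of $a_n$ is defined over the field generated by those $a_j$ with $j<n$ that belong to earlier stages. Put $E_n=k(a_0,\ldots,a_{n-1})$. Rearranging $a_0,\ldots,a_{n-1}$ by stage shows that $E_n$ has transcendence degree $\sum_{j<n}\dim X_j$. Hence $a_n$ is a generic point of $X_n$ over $E_n$, and $(E_n)$ is a tower with $E_0=k$ and union $\KK$. Any admissible $E_n$-variety $W$ becomes isomorphic, over some $E_{n'}$, to a variety that occurs infinitely often in the list. So $E_{m+1}\cong E_m(W)$ for some $m\ge n$, and Lemma~\ref{rich} applies to every finite extension of $\KK$.

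Next, if $\Omega$ and $\Omega'$ are rich, any isomorphism $A\to A'$ between closed subfields extends to an isomorphism $\Omega\to\Omega'$. Indeed, given $a\in\Omega$, choose a closed $B\supset A(a)$. Then $B=A(X)$ with $X$ admissible, so by (ii) the isomorphism extends to an isomorphism from $B$ onto a closed subfield of $\Omega'$. The same holds with $\Omega$ and $\Omega'$ exchanged, and we conclude by going back and forth.

Now let $\Omega$ be rich. Choose a closed $B\subset\Omega$ and a purely transcendental extension $A$ of $k$ over which $B$ is finite. Since $k$ is closed in the rich field $\KK$, we may identify $A$ with a closed subfield of $\KK$. Then $\KK\otimes_AB$ is a finite field extension of $\KK$. It is rich, and $B$ is closed in it by (A2). Therefore $\Omega\cong\KK\otimes_AB$.
\end{proof}

\begin{lemma}\label{small}
Every action of $\Gamma$ on a $k$-curve of genus at most $1$ is trivial. No point of $Y$, and no integral curve of genus at most $1$ in $Y$, is $\Gamma$-stable.
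\end{lemma}
\begin{proof}
A finite group of automorphisms of a curve of genus at most $1$ is solvable or isomorphic to $A_5$. As $\Gamma$ is simple, this proves the first assertion. The representation $k^3$ of $\Gamma$ is irreducible, so the only fixed point of $\Gamma$ in $\PP^3$ is $x=y=z=0$, which is not on $Y$. A $\Gamma$-stable curve of genus at most $1$ would consist of fixed points.
\end{proof}

\begin{lemma}\label{curves}
Let $K$ be a field.
\begin{enumerate}[(i)]
\item Every rational curve in $Y_{\overline K}$ is defined over $k$.
\item If $M/K$ is a $\Gamma$-extension with $k\le M$, then $Y^M$ contains no geometrically integral $K$-curve of genus at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C\subset Y_{\overline K}$ be an integral curve of genus $g$, and let $B$ be the closure of the corresponding point in the $k$-scheme $\Hilb(Y)$. We recall the standard proof that $\dim B\le g$. Over a dense smooth open subset of $B$, the curves $C_b$ are integral and their normalizations $\mathcal C_b$ form a smooth family $\mathcal C$ of genus $g$, with a morphism $\nu\colon\mathcal C\to Y$. Let $v\in T_bB$. Contracting $\nu^*\omega$ with local lifts of $v$ gives a well-defined regular $1$-form on $\mathcal C_b$. If this form is zero, then $v$, viewed as a section of $\mathcal O_{C_b}(C_b)$, vanishes at a general point of $C_b$, and so $v=0$. Thus $\dim B\le g$. The case $g=0$ is (i).

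Suppose that $C\subset Y^M$ contradicts (ii). The curve $C_M\subset Y_M$ gives a $\Gamma$-equivariant morphism $\Spec M\to\Hilb(Y)$, so $B$ is $\Gamma$-stable and $k(B)\subset M$. Since $k\le M$ and $\dim B\le1$, the variety $B$ is a point or a curve of genus at most $1$. By Lemma~\ref{small}, $\Gamma$ acts trivially on $B$. Then a general $C_b$ is a $\Gamma$-stable integral curve of genus at most $1$, contrary to Lemma~\ref{small}.
\end{proof}

\begin{lemma}\label{products}
Let $X_1$ and $X_2$ be varieties over an algebraically closed field. Let $\phi\colon X_1\times X_2\dashrightarrow Y$ be a dominant rational map that factors through neither projection.
\begin{enumerate}[(i)]
\item Both $q(X_1)$ and $q(X_2)$ are positive.
\item If $X_1$ and $X_2$ are admissible, then there is a nonzero regular $1$-form $\theta$ on $X_1\times X_2$ with $\theta\wedge\phi^*\omega=0$.
\end{enumerate}
\end{lemma}
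\begin{proof}
We may take $X_1$ and $X_2$ smooth and projective. The form $\eta=\phi^*\omega$ is regular, so by the K\"unneth formula
\[
\eta=\eta_1+\sum_{i=1}^r\alpha_i\wedge\beta_i+\eta_2 .
\]
Here $\eta_j$ is a regular $2$-form on $X_j$, the $\alpha_i$ are linearly independent regular $1$-forms on $X_1$, and the $\beta_i$ are linearly independent regular $1$-forms on $X_2$. At a general point, the images of the tangent spaces of $X_1$ and $X_2$ under $d\phi$ are nonzero and together span the tangent plane of $Y$. So there are vectors $v_j$ tangent to $X_j$ with $\eta(v_1,v_2)\ne0$. Hence $r\ge1$, which proves (i).

Now suppose that $X_1$ and $X_2$ are admissible. A subvariety of an abelian variety that is not a translate of an abelian subvariety maps onto a variety of general type of positive dimension \cite[Theorem~10.9]{Uen}. So the Albanese maps of $X_1$ and $X_2$ are surjective. It follows that the $\alpha_i$ are linearly independent at a general point, and likewise the $\beta_i$. The matrix of $\eta$ at a general point thus has a block of rank $r$. Since $\eta$ has rank $2$, we get $r\le2$.

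The K\"unneth components of the identity $\eta\wedge\eta=0$ give
\[
\eta_1\wedge\alpha_i=0,\qquad \eta_2\wedge\beta_i=0,\qquad
\eta_1\otimes\eta_2=\sum_{i<j}(\alpha_i\wedge\alpha_j)\otimes(\beta_i\wedge\beta_j).
\]
If $r=1$, then $\eta_2=0$ or $\eta_1=0$, and we take $\theta=\alpha_1$ or $\theta=\beta_1$ respectively. If $r=2$, then $\eta_1=\lambda\,\alpha_1\wedge\alpha_2$ and $\eta_2=\lambda^{-1}\beta_1\wedge\beta_2$ for a nonzero constant $\lambda$. In this case
\[
\eta=(\lambda\alpha_1-\beta_2)\wedge(\alpha_2+\lambda^{-1}\beta_1),
\]
and we take $\theta=\lambda\alpha_1-\beta_2$.
\end{proof}

\begin{lemma}\label{irregular}
Let $M/K$ be a $\Gamma$-extension with $k\le M$. If $S$ is an admissible $K$-surface with a dominant rational map to $Y^M$, then $q(S)=0$.
\end{lemma}
\begin{proof}
The surface $S$ has a nonzero regular $2$-form and is not of general type, so $\kappa(S)\in\{0,1\}$.

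Suppose that $\kappa(S)=1$. The Iitaka fibration is defined over $K$. It gives a field $K'$ with $K\subset K'\subset K(S)$ such that $K(S)$ is the function field of a $K'$-curve of genus $1$. Since $K(S)$ is finite over $K(Y^M)$, this curve has a nonconstant map to $(Y^M)_{K'}=Y^{MK'}$. But $K\le K'$, so $k\le M\le MK'$ by (A2). This contradicts Lemma~\ref{curves}(ii).

So $\kappa(S)=0$. Suppose that $q(S)>0$. By the classification of surfaces \cite[Chapter~VIII]{Bea}, $S_{\overline K}$ is birational to an abelian surface $A$. Let $A'\to Y_{\overline K}$ be the normalization of $Y_{\overline K}$ in $\overline K(S)$. The pullback of $\omega$ vanishes along every ramification divisor of this map, and it vanishes nowhere on $A$. So every ramification divisor is exceptional over $A$, and hence rational. By Lemma~\ref{curves}(i) and purity of the branch locus, $A'$ is \'etale over $U_{\overline K}$ for some dense $\Gamma$-stable open $U\subset Y$ defined over $k$.

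In characteristic zero, base change is an equivalence between the finite \'etale covers of $U$ and those of $U_{\overline K}$ \cite[XIII, Proposition~4.6]{SGA}. So our cover is $V_{\overline K}$ for a connected cover $V\to U$, and $V$ is birational to an abelian surface $A_0$ over $k$. Let $\gamma\in\Gamma$. The cover is defined over $K$ as a cover of the twist, and $\Gal(\overline K/K)\to\Gamma$ is surjective. Therefore $(\gamma^*V)_{\overline K}\cong V_{\overline K}$, and by the same equivalence $\gamma^*V\cong V$. Thus every $\gamma\in\Gamma$ extends from $k(Y)$ to an automorphism of $k(A_0)$.

All such extensions form a finite group $\widetilde\Gamma$ that surjects onto $\Gamma$. Birational automorphisms of $A_0$ are regular, so $\widetilde\Gamma$ is an extension of a finite subgroup of $\mathrm{GL}_2(k)$ by a group of translations. Its only possible nonabelian composition factor is then $A_5$, a contradiction.
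\end{proof}

\begin{lemma}\label{nonew}
Let $K$ be finitely generated, and let $M/K$ be a $\Gamma$-extension with $k\le M$. Let $W$ be one of the following:
\begin{enumerate}[(a)]
\item $\Res_{L/K}X$, where $L/K$ is a finite extension of degree at least $2$ and $X$ is an affine admissible $L$-variety;
\item $Y^{M'}$, where $M'/K$ is a $\Gamma$-extension linearly disjoint from $M/K$.
\end{enumerate}
Then $Y^M(K(W))=Y^M(K)$.
\end{lemma}
\begin{proof}
Suppose that $\phi\colon W\dashrightarrow Y^M$ is a nonconstant rational map over $K$. Since $W$ is admissible, so is the closure of its image. By Lemma~\ref{curves}(ii) the image is not a curve, so $\phi$ is dominant.

(a) Write $W_{\overline K}=X_1\times\cdots\times X_d$, where $d=[L:K]$ and the $X_i$ are the conjugates of $X$. The set of factors along which $d\phi$ is nonzero is nonempty and stable under $\Gal(\overline K/K)$. This group permutes the factors transitively, so $\phi$ depends on all of them. Lemma~\ref{products}(ii), applied to $X_1$ and $X_2\times\cdots\times X_d$, gives a nonzero regular $1$-form $\theta$ with $\theta\wedge\phi^*\omega=0$.

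Let $K(S)$ be the algebraic closure of $K(Y^M)$ in $K(W)$. Then $S$ is an admissible surface that dominates $Y^M$, and the general fibres of $W_{\overline K}\dashrightarrow S_{\overline K}$ are irreducible. The equation $\theta\wedge\phi^*\omega=0$ says that $\theta$ vanishes on these fibres. The differences of points of a general fibre generate an abelian subvariety of the Albanese variety of $W_{\overline K}$. It does not depend on the fibre, and it is proper because $\theta$ vanishes on it. The map from $W_{\overline K}$ to the quotient is nonconstant and factors through $S_{\overline K}$. Hence $q(S)>0$, contrary to Lemma~\ref{irregular}.

(b) Write $MM'=k(Z)$ for a $k$-variety $Z$, on which $\Gamma=\Gal(MM'/M')$ acts birationally. Since $W_{M'}\cong Y_{M'}$, the map $\phi_{M'}$ corresponds to a rational map $\psi\colon Y\times Z\dashrightarrow Y$ over $k$ with $\psi(y,\gamma z)=\gamma\psi(y,z)$ for all $\gamma\in\Gamma$. As $\phi$ is dominant, $\psi$ is dominant and does not factor through $Z$. Since $q(Y)=0$, Lemma~\ref{products}(i) shows that $\psi$ factors through the first projection. Then $\gamma\psi=\psi$ for all $\gamma$, so $\Gamma$ acts trivially on $Y$. This is a contradiction.
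\end{proof}

\begin{lemma}\label{family}
Let $F_0=k(s,t)$. There are a dense open $U\subset\A^2_k$ and a $\Gamma$-torsor $T\to U$ with the following properties. For $c\in k$, the fibre of $T$ over $(s,t+c)\in U(F_0)$ is the spectrum of a $\Gamma$-extension $M_c/F_0$, and
\begin{enumerate}[(i)]
\item $k\le M_c$ and $Y^{M_c}(F_0)=\emptyset$;
\item $M_c$ and $M_{c'}$ are linearly disjoint over $F_0$ whenever $c\ne c'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\Gamma$ acts faithfully on $\PP^2$, and the quotient is rational by Castelnuovo's theorem. Identify $k(\PP^2)^\Gamma$ with $F_0$, and spread out $k(\PP^2)/F_0$ to a torsor $T\to U$. Each $M_c$ is isomorphic to $k(\PP^2)$ as a $k$-algebra with $\Gamma$-action, so $k\le M_c$. A point of $Y^{M_c}(F_0)$ would give an equivariant rational map $\PP^2\dashrightarrow Y$. Since $Y$ is not unirational, the closure of its image would be a $\Gamma$-stable point or rational curve. Lemma~\ref{small} excludes this, which proves (i).

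As $\Gamma$ is simple, (ii) can fail only if $M_c\cong M_{c'}$ over $F_0$. In that case the branch curve of $M_0/F_0$ in $\A^2$ is invariant under translation by $(0,c-c')$, so it has the form $\Sigma\times\A^1$ with $\Sigma$ finite. Every finite \'etale cover of $(\A^1\setminus\Sigma)\times\A^1$ comes from the first factor. So $k(\PP^2)$ contains a $\Gamma$-extension of $k(s)$. This is the function field of a rational curve with a faithful action of $\Gamma$, contrary to Lemma~\ref{small}.
\end{proof}

\begin{theorem}\label{main}
For every subset $P\subset\overline{\Q}$ there is a countable field $F\supset\overline{\Q}$ such that
\begin{itemize}
\item $P$ is existentially definable in $F$, with parameters, and
\item every proper finite extension of $F$ is isomorphic to a finite extension of $\KK$.
\end{itemize}
In particular, by Theorem~\ref{stable}, all proper finite extensions of $F$ are stable, while for $P=\Z$ the field $F$ is undecidable and is not NIP.
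\end{theorem}
\begin{proof}
Let $F_0$, $T\to U$ and $M_c$ be as in Lemma~\ref{family}, and put $Y_c=Y^{M_c}$. We define a tower $(F_n)$ by induction. Once $F_j$ has been defined, choose a list $W_{j,0},W_{j,1},\ldots$ that consists, up to isomorphism, of the following $F_j$-varieties:
\begin{itemize}
\item $\Res_{L/F_j}X$, for all proper finite extensions $L/F_j$ and all affine admissible $L$-varieties $X$;
\item $(Y_c)_{F_j}$, for all $c\in P$.
\end{itemize}
This is possible because $F_j$ is countable. Fix a bijection $n\mapsto(j(n),i(n))$ from $\mathbb N$ to $\mathbb N^2$ with $j(n)\le n$, and put
\[
F_{n+1}=F_n\bigl(W_{j(n),i(n)}\bigr).
\]
All the listed varieties are admissible, so $(F_n)$ is a tower. Let $F$ be its union.

Every proper finite extension of $F$ satisfies the hypothesis of Lemma~\ref{rich}. So it is rich, and by Lemma~\ref{unique} it is isomorphic to a finite extension of $\KK$.

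We claim that for $c\in k$,
\begin{equation}\label{coding}\tag{$\star$}
Y_c(F)\ne\emptyset\quad\text{if and only if}\quad c\in P .
\end{equation}
If $c\in P$, we have adjoined a generic point of $Y_c$. Suppose that $c\notin P$. We show by induction that $Y_c(F_n)=\emptyset$; the case $n=0$ is Lemma~\ref{family}(i). Since $F_0\le F_n$, the extension $M_cF_n/F_n$ is a $\Gamma$-extension, and $k\le M_c\le M_cF_n$ by (A2). Put $j=j(n)$, and let $W$ be the base change of $W_{j,i(n)}$ to $F_n$. There are two cases.

If $W_{j,i(n)}=\Res_{L/F_j}X$, then $L'=L\otimes_{F_j}F_n$ is a field because $F_n/F_j$ is regular, and $W=\Res_{L'/F_n}X_{L'}$. So $W$ is as in Lemma~\ref{nonew}(a). Otherwise $W=(Y_{c'})_{F_n}$ with $c'\in P$, so $c'\ne c$. By Lemma~\ref{family}(ii) and the regularity of $F_n/F_0$, the fields $M_cF_n$ and $M_{c'}F_n$ are linearly disjoint over $F_n$. So $W$ is as in Lemma~\ref{nonew}(b). In both cases $Y_c(F_{n+1})=Y_c(F_n)=\emptyset$. This proves \eqref{coding}.

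It remains to turn \eqref{coding} into a formula. Since $k\le F$, every $F$-point of the genus $2$ curve $v^2=u^5+1$ is a $k$-point. Hence
\[
k=\{u\in F:\ v^2=u^5+1\ \text{for some } v\in F\}.
\]
Let $\mathcal Y=(Y\times T)/\Gamma$ and let $\pi\colon\mathcal Y\to U$ be the projection. This is a morphism of $k$-schemes of finite type, so the subset $\pi(\mathcal Y(F))$ of $F^2$ is existentially definable. The fibre of $\pi$ over $(s,t+c)$ is $Y_c$. By \eqref{coding},
\[
P=\{c\in k:\ (s,t+c)\in\pi(\mathcal Y(F))\},
\]
which is an existential definition of $P$.

Finally, finite extensions of $\KK$ are interpretable in $\KK$, so they are stable by Theorem~\ref{stable}. For $P=\Z$, the ring $\Z$ is definable in $F$, so $F$ is undecidable and has the independence property.
\end{proof}

\subsection*{Remarks.}
\begin{itemize}
\item For $P=\Z$ the field $F$ also has the strict order property and $\mathrm{TP}_2$. So simplicity, NSOP and $\mathrm{NTP}_2$ fail to descend as well, even for fields containing $\overline{\Q}$. Taking $P=\Z\cup(\sqrt2+Q)$ for a suitable $Q\subset\mathbb N$, so that $\Z=P\cap(-P)$, one can interpret in $F$ any given countable structure in a finite language.
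\item Characteristic zero is necessary. An infinite stable field of positive characteristic is separably closed \cite[Theorem~1.1]{CFTY}, and by the Artin--Schreier theorem so are its subfields of finite index.
\item Variants of $\KK$ that define a prescribed graph, and that are stable exactly when the graph is, are announced in \cite[Section~1]{CFTTWY}. The point of Theorem~\ref{main} is that the prescribed set does not affect the stability of any proper finite extension.
\item For $c\in k\setminus P$, the K3 surface $Y_c$ has no $F$-point, but it has a point over every proper finite extension of $F$, because these extensions are rich. This does not use Theorem~\ref{stable}.
\end{itemize}

\begin{thebibliography}{CFTTWY}

\bibitem[BF]{BF} L.~Bary-Soroker and A.~Fehm, \emph{Open problems in the theory of ample fields}, Geometric and differential Galois theories, S\'emin. Congr. \textbf{27}, Soc. Math. France, 2013, 1--11.

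\bibitem[Bea]{Bea} A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

\bibitem[CS]{CS} G.~Cherlin and S.~Shelah, \emph{Superstable fields and groups}, Ann. Math. Logic \textbf{18} (1980), 227--270.

\bibitem[CFTTWY]{CFTTWY} G.~Conant, J.~Freitag, C.~Terry, C.-M.~Tran, E.~Walsberg and J.~Ye, \emph{A new stable field}, arXiv:2612.31953.

\bibitem[CFTY]{CFTY} G.~Conant, J.~Freitag, C.~Terry and J.~Ye, \emph{Progress on the stable fields conjecture}, arXiv:2611.31356.

\bibitem[GJ]{GJ} W.-D.~Geyer and M.~Jarden, \emph{Non PAC fields whose Henselian closures are separably closed}, Math. Res. Lett. \textbf{8} (2001), 509--519.

\bibitem[JTWY]{JTWY} W.~Johnson, C.-M.~Tran, E.~Walsberg and J.~Ye, \emph{The \'etale-open topology and the stable fields conjecture}, J. Eur. Math. Soc. \textbf{26} (2024), 4033--4070.

\bibitem[JY]{JY} W.~Johnson and J.~Ye, \emph{Curve-excluding fields}, arXiv:2303.06063.

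\bibitem[Muk]{Muk} S.~Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. \textbf{94} (1988), 183--221.

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Sri]{Sri} P.~Srinivasan, \emph{A virtually ample field that is not ample}, Israel J. Math. \textbf{234} (2019), 769--776.

\bibitem[Uen]{Uen} K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. \textbf{439}, Springer, 1975.

\end{thebibliography}

\end{document}
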